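\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{claim}[teo]{Claim}
\newtheorem{example}[teo]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large A short proof of unique continuation\\ for superlinear elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We give an elementary proof of the strong unique continuation principle of Moreira dos Santos, Nornberg and Soave for systems satisfying $|\Delta u|\le C|v|^q$ and $|\Delta v|\le C|u|^p$, in the whole range $p,q>0$, $pq>1$. The proof combines the three balls inequality for harmonic functions with a minimum principle in one real variable. It needs no iteration, no Caffarelli--Friedman lemma and no Carleman estimate.

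\medskip

\noindent{\bf Keywords.} Unique continuation; Elliptic system; Lane--Emden; Three balls inequality.

\medskip

\noindent{\bf MSC2020.} 35B60, 35J47, 35J61, 35B50.\par}

\section{Introduction and main result}\label{sec:intro}

Let $\Omega\subset\R^N$ be a domain. This note is about the system
\begin{equation}\label{system}
\begin{cases}
\Delta u+f(x,u,v)=0 & \text{in }\Omega\\
\Delta v+g(x,u,v)=0 & \text{in }\Omega,
\end{cases}
\end{equation}
with Carath\'eodory nonlinearities $f,g:\Omega\times\R^2\to\R$. We assume that to each pair of compact sets $K_1\subset\Omega$, $K_2\subset\R^2$ there corresponds a constant $C>0$ with
\begin{equation}\label{growth}
|f(x,u,v)|\le C|v|^q,\quad |g(x,u,v)|\le C|u|^p\quad\text{for a.e.\ $x\in K_1$ and all $(u,v)\in K_2$,}
\end{equation}
where
\begin{equation}\label{superlinear}
p,q>0\quad\text{and}\quad pq>1.
\end{equation}
The basic example is the superlinear Lane--Emden system $-\Delta u=|v|^{q-1}v$, $-\Delta v=|u|^{p-1}u$.

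For a single equation, the unique continuation principle (UCP) is usually derived from Carleman estimates \cite{JK,KT} or from the almost monotonicity of a frequency function \cite{GL}. A third method, due to Caffarelli and Friedman \cite{CF79,CF85}, expands the solution as a harmonic polynomial plus a remainder. Sublinear equations are treated in \cite{Ru,SW}.

As for systems, Clapp, Hern\'andez-Santamar\'ia and Salda\~na \cite{CHS} used the Carleman estimate of \cite{JK} to prove the UCP for the inequalities $|\Delta u_i|\le V\sum_j|u_j|$, with $V\in L^{N/2}_{\rm loc}$ and $N\ge3$. Solutions of \eqref{system} satisfy such inequalities if $p,q\ge1$, but \eqref{superlinear} allows one exponent to be smaller than $1$. The UCP in the full range \eqref{superlinear} is the main theorem of Moreira dos Santos, Nornberg and Soave \cite{MNS}, and we know of no other proof of it. Our aim is to give a simpler one.

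As in \cite{MNS}, solutions belong to $W^{2,m}_{\rm loc}(\Omega)$ for some $m>N$ and satisfy the equations almost everywhere. In particular, they are of class $C^1$. We denote open balls by $B_r(x)$, and $B_r=B_r(0)$.

\begin{defin}\label{def:vanishing}
A function $w$ \emph{vanishes with infinite order} at $x_0$ if there is $\eps>0$ such that, for all $k>0$,
\[
\int_{B_r(x_0)}|w|^\eps=o(r^k)\quad\text{as } r\to0^+.
\]
\end{defin}

\begin{teo}[{\cite[Theorem 1.2]{MNS}}]\label{main}
Assume \eqref{growth} and \eqref{superlinear}, and let $u,v\in W^{2,m}_{\rm loc}(\Omega)$, $m>N$, solve \eqref{system}. If there is a point of $\Omega$ at which $u$ and $v$ both vanish with infinite order, then $u\equiv v\equiv0$ in $\Omega$.
\end{teo}

The proof in \cite{MNS} applies the Caffarelli--Friedman lemma infinitely many times, alternately to $u$ and to $v$. It needs the explicit dependence of the remainder on the degree of the polynomial, two sequences of exponents which stay away from the integers, and bounds on two sequences of constants.

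We look instead at the radius $r(s)$ of the largest ball, centered at the vanishing point, in which the size of $(u,v)$ stays below roughly $e^{-s}$. In that ball, superlinearity makes each component harmonic up to an error which is a higher power of its size. The three balls inequality then shows that $\log r(s)$ is almost concave. On the other hand, vanishing with infinite order gives $\log r(s)=o(s)$. A concave function which is $o(s)$ at infinity cannot tend to $-\infty$, and the same turns out to be true of $\log r(s)$. So $r(s)$ stays away from zero, which means that $u$ and $v$ vanish in a ball.

The ingredients have well-known precedents. The three balls inequality for harmonic functions is classical; see Korevaar and Meyers \cite{KM}. Approximate versions of it, for functions close to harmonic ones, are used in homogenization by Kenig and Zhu \cite{KZ} and by Armstrong, Kuusi and Smart \cite{AKS}. Our lower order corrections $\sqrt s$ and $1/s$ play the role that convexification plays for Carleman weights (see \cite{KT}), and the minimum principle is of Phragm\'en--Lindel\"of type. The contribution of this note is to combine these ideas through the function $r(s)$.

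Section \ref{sec:balls} contains the three balls inequality, with its proof. Theorem \ref{main} is proved in Section \ref{sec:ucp}, and Section \ref{sec:discussion} comments on the scope of the argument.

\section{A three balls inequality}\label{sec:balls}

Besides the maximum principle and the mean value property, we use the following textbook fact \cite[Chapter 5]{ABR}, which is obvious if $N=1$. A harmonic function in $B_R$ is the locally uniform sum of a series $\sum_{k\ge0}P_k$, where $P_k$ is a homogeneous harmonic polynomial of degree $k$, and the $P_k$ are mutually orthogonal in $L^2(B_t)$ for every $t>0$.

\begin{lem}\label{three balls}
Let $0<\rho\le R\le1$, $0<A\le M$ and $0<\eta<1$. Suppose that $w\in W^{2,m}(B_R)$, $m>N$, satisfies
\[
|w|\le A\ \text{ in }B_\rho,\qquad |w|\le M\ \text{ in }B_R,\qquad |\Delta w|\le A\ \text{ a.e.\ in }B_R.
\]
Then
\[
|w(x)|\le 3\,\eta^{-N/2}\sqrt{AM}\qquad\text{for }|x|\le(1-\eta)\sqrt{\rho R}.
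\]
\end{lem}

\begin{proof}
Let $h=\sum_k P_k$ be the harmonic function in $B_R$ with $h=w$ on $\partial B_R$. The functions $\pm(w-h)+A(|x|^2-R^2)/(2N)$ are subharmonic and vanish on $\partial B_R$. The maximum principle gives $|w-h|\le A$ and $|h|\le M$ in $B_R$, and hence $|h|\le2A$ in $B_\rho$. By orthogonality,
\[
H(t):=\frac1{|B_t|}\int_{B_t}h^2=\sum_{k\ge0}c_kt^{2k},\qquad c_k=\frac1{|B_1|}\int_{B_1}P_k^2\ge0,
\]
for $t<R$, and also for $t=R$ by monotone convergence. Take $t=\sqrt{\rho R}$. By the Cauchy--Schwarz inequality, $H(t)\le\sqrt{H(\rho)H(R)}\le2AM$. If $|x|\le(1-\eta)t$, then $B_{\eta t}(x)\subset B_t$, and the mean value property yields
\[
h(x)^2\le\frac1{|B_{\eta t}|}\int_{B_{\eta t}(x)}h^2\le\eta^{-N}H(t)\le2\eta^{-N}AM.
\]
Since $|w-h|\le A\le\sqrt{AM}$, the lemma follows.
\end{proof}

\section{UCP for superlinear systems}\label{sec:ucp}

We first prove a local statement, in which the radius of vanishing does not depend on the solution.

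\begin{prop}\label{local}
Assume \eqref{superlinear}. There is $\kappa=\kappa(N,p,q)>0$ with the following property. If $u,v\in W^{2,m}(B_1)$, $m>N$, vanish with infinite order at $0$ and satisfy
\[
|\Delta u|\le|v|^q,\quad|\Delta v|\le|u|^p\quad\text{a.e.\ in }B_1,\qquad |u|,|v|<\kappa\quad\text{in }B_1,
\]
then $u\equiv v\equiv0$ in $B_{1/3}$.
\end{prop}

\begin{proof}
Set $a=\sqrt q$, $b=\sqrt p$, $\lambda=\sqrt{pq}>1$, and measure the size of $(u,v)$ by
\[
W=\max\{|u|^{1/a},|v|^{1/b}\}.
\]
Since $bq=\lambda a$ and $ap=\lambda b$, the two components obey bounds of the same form:
\begin{equation}\label{balanced}
|u|\le W^a,\quad|\Delta u|\le W^{\lambda a},\qquad\quad|v|\le W^b,\quad|\Delta v|\le W^{\lambda b}.
\end{equation}

We start by checking that, for every $k>0$,
\begin{equation}\label{flat}
W(x)\le C_k|x|^k\quad\text{in }B_1.
\end{equation}
Indeed, $u$ is Lipschitz continuous, say with constant $L>0$, and $u(0)=0$. For $|x|<1/2$ we have $|u|\ge|u(x)|/2$ in the ball of center $x$ and radius $|u(x)|/(2L)\le|x|/2$. Thus, with $\eps$ as in Definition \ref{def:vanishing}, $|u(x)|^{N+\eps}\le C\int_{B_{2|x|}}|u|^\eps$. The same argument applies to $v$, and \eqref{flat} follows.

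For $s\ge1$, define the level $\ell(s)$ and the radius $r(s)$ by
\[
\ell(s)=e^{\sqrt s-s},\qquad r(s)=\max\{t\in(0,1]:\ W<\ell(s)\text{ in }B_t\}.
\]
Both functions are nonincreasing. Moreover, $r$ is lower semicontinuous: if $t<r(s)$, then $\max_{\overline B_t}W<\ell(s)$, and this inequality survives a small change of $s$. If $r(s)<1$, then $W$ reaches the value $\ell(s)$ on $\partial B_{r(s)}$, so that $e^{-s}\le C_k\,r(s)^k$ by \eqref{flat}. As $k$ is arbitrary,
\begin{equation}\label{little o}
\log r(s)=o(s)\quad\text{as }s\to\infty.
\end{equation}

Now fix $\delta\in(0,1)$ such that $\lambda(1-\delta)>1+\delta$, and write $s_\pm=(1\pm\delta)s$.

\begin{claim}\label{concavity}
There is $s_0\ge(1-\delta)^{-1}$, depending only on $N,p,q$, such that the function $\varphi(s)=\log r(s)-1/s$ satisfies
\[
\varphi(s)>\frac{\varphi(s_-)+\varphi(s_+)}2\qquad\text{for all }s\ge s_0.
\]
\end{claim}

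In the proof of the claim, ``large'' means larger than a constant depending only on $N,p,q$. For large $s$, the choice of $\delta$ and the definition of $\ell$ give
\begin{equation}\label{levels}
\ell(s_-)^\lambda\le\ell(s_+),\qquad\sqrt{\ell(s_-)\ell(s_+)}=e^{-c\sqrt s}\,\ell(s),
\end{equation}
where $c=1-\frac12\big(\sqrt{1-\delta}+\sqrt{1+\delta}\,\big)>0$. By \eqref{balanced} and the inequality in \eqref{levels}, Lemma \ref{three balls} applies to $u$ with
\[
\rho=r(s_+),\quad R=r(s_-),\quad A=\ell(s_+)^a,\quad M=\ell(s_-)^a,\quad\eta=s^{-2}.
\]
For large $s$ we obtain
\[
|u(x)|\le3s^Ne^{-ac\sqrt s}\,\ell(s)^a<\ell(s)^a\qquad\text{whenever }|x|\le(1-s^{-2})\sqrt{r(s_-)r(s_+)}.
\]
The same holds for $v$, with $b$ in place of $a$. Hence $r(s)\ge(1-s^{-2})\sqrt{r(s_-)r(s_+)}$, and taking logarithms we find
\[
\varphi(s)-\frac{\varphi(s_-)+\varphi(s_+)}2\ge\log(1-s^{-2})+\frac{\delta^2}{(1-\delta^2)s}.
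\]
The right-hand side is positive for large $s$, which proves the claim.

\smallskip

Choose $\kappa=\min\{\ell(s_0)^a,\ell(s_0)^b\}$. Then $W<\ell(s_0)$ in $B_1$, so $r=1$ and $\varphi\ge-1$ on $[1,s_0]$. Let $\tau>0$. The function $\varphi(s)+\tau s$ is lower semicontinuous and tends to $+\infty$ by \eqref{little o}, so it attains its minimum over $[1,\infty)$. Since $s$ is the midpoint of $s_-$ and $s_+$, this function also satisfies the strict inequality of Claim \ref{concavity}. Its minimum point must therefore lie in $[1,s_0]$, and so
\[
\varphi(s)+\tau s\ge-1\qquad\text{for all }s\ge1.
\]
Letting $\tau\to0$, we get $r(s)\ge1/e>1/3$. Thus $W<\ell(s)$ in $B_{1/3}$ for every $s\ge1$, and letting $s\to\infty$ we conclude that $W\equiv0$ in $B_{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z\ne\emptyset$ be the set of points of $\Omega$ at which both $u$ and $v$ vanish with infinite order. As $\Omega$ is connected, it suffices to show that $u$ and $v$ vanish in a neighborhood of any $y\in\overline Z\cap\Omega$; for then $Z$ is open and closed in $\Omega$.

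By continuity, $u(y)=v(y)=0$. Take a closed ball $K\subset\Omega$ centered at $y$ in which $|u|,|v|<\kappa$. By \eqref{growth}, $|\Delta u|\le C|v|^q$ and $|\Delta v|\le C|u|^p$ a.e.\ in $K$. Pick $R>0$ with $B_{2R}(y)\subset K$ and $CR^2\le1$, and then a point $z\in Z\cap B_{R/3}(y)$. The functions $u(z+Rx)$ and $v(z+Rx)$ satisfy the hypotheses of Proposition \ref{local}. Hence $u\equiv v\equiv0$ in $B_{R/3}(z)$, which is a neighborhood of $y$.
\end{proof}

\section{Further discussion}\label{sec:discussion}

The coupling entered the proof only through \eqref{balanced}, and Lemma \ref{three balls} was applied to one component at a time. The same proof therefore works for any number of functions $u_1,\dots,u_n\in W^{2,m}_{\rm loc}(\Omega)$, $m>N$, which locally satisfy
\begin{equation}\label{many}
|\Delta u_i|\le CW^{\lambda a_i},\qquad W=\max_j|u_j|^{1/a_j},
\end{equation}
for some $a_1,\dots,a_n>0$ and $\lambda>1$. If they all vanish with infinite order at the same point, then they all vanish identically.

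\begin{example}[Cyclic systems]
Suppose that $|\Delta u_i|\le C|u_{i+1}|^{p_i}$ for $i=1,\dots,n$, where $u_{n+1}=u_1$, $p_i>0$ and $p_1\cdots p_n>1$. Then \eqref{many} holds with $\lambda=(p_1\cdots p_n)^{1/n}$, $a_1=1$ and $a_{i+1}=\lambda a_i/p_i$. So these systems have the strong unique continuation property.
\end{example}

The strict inequality $pq>1$ was used once, to choose $\delta>0$. Our argument does not settle the borderline case $pq=1$, which was left open in \cite{MNS}.

\end{document}
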